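\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A systolic inequality for three-manifolds with a Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov asked whether the volume of a closed Riemannian manifold bounds the length of its shortest closed geodesic. We show that it does, with a universal constant and no curvature assumption, for all three-manifolds carrying a non-zero Killing field, and for axisymmetric spheres of any dimension.
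\end{abstract}

\section{Introduction}

\subsection{Volume and the shortest closed geodesic}

Every closed Riemannian manifold $M$ carries a non-constant periodic geodesic, which we call a \textbf{closed geodesic}. We write $\ell(M)$ for the least length of a closed geodesic, contractible or not. A class of $n$-dimensional Riemannian manifolds satisfies a \textbf{systolic inequality} if there is a constant $C$ such that
\[
\ell(M)\le C\vol(M)^{1/n}
\]
throughout the class. In \cite{Gromov}, Gromov proved such an inequality for \textbf{essential} manifolds, those whose fundamental class has non-zero image in the homology of their fundamental group. He asked whether it holds for all closed manifolds.

Croke answered the question for the two-sphere \cite{Croke88}. In higher dimensions the inequality is known for convex hypersurfaces \cite{Treibergs,Croke88}. It holds in general if closed geodesics are replaced by geodesic loops \cite{Sabourau} or by stationary one-cycles \cite{NR}; see \cite{Beach} for recent work in this direction and \cite{CK} for a survey. In dimension three, the orientable manifolds not covered by Gromov's theorem are $S^3$ and the connected sums of copies of $S^2\times S^1$. For $S^3$, Croke \cite{Croke02} showed that the volume bounds the minimum of $\ell$ and of the least displacement of an antipodal map.

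It is natural to test the question on metrics with symmetry. In dimension two, a rotational symmetry makes the geodesic flow integrable, and a sharp inequality is known \cite{ABHS}. In dimension three, one Killing field is far from giving integrability. The orbit space carries an arbitrary metric, an arbitrary potential and an arbitrary magnetic field, and its closed geodesics need not lift to closed curves. To our knowledge, the question has remained open even for axisymmetric metrics on $S^3$.

\subsection{Killing fields and the main result}

A \textbf{Killing field} is a vector field whose flow consists of isometries. A closed manifold has a non-zero Killing field exactly when its isometry group is infinite. Our main result answers Gromov's question for all such three-manifolds.

\begin{thm}\label{thm:main}
There is a constant $C>0$ such that every closed connected Riemannian three-manifold $M$ with a non-zero Killing field satisfies
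\[
\ell(M)\le C\vol(M)^{1/3}.
\]
\end{thm}

\begin{remark}\hfill
\begin{itemize}
\item The constant depends neither on the topology of $M$ nor on the Killing field, which may have zeros. We make no attempt to optimize it.
\item If a circle acts on $S^3$ and its element of order two acts freely, the inequality follows from Gromov's theorem applied to the quotient. This argument gives nothing for actions with fixed points or for $S^2\times S^1$. Nor does it give a constant that is uniform over the circle actions on $S^3$.
\item We do not address three-manifolds with finite isometry group.
\end{itemize}
\end{remark}

Call a metric on $S^n\subset\R^2\times\R^{n-1}$ \textbf{axisymmetric} if it is invariant under the action of $SO(n-1)$ on the second factor. The orbit space is then a two-dimensional disc. The proof of Theorem \ref{thm:main} also gives the following.

\begin{coro}\label{coro:axi}
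There is a constant $C>0$ such that, for all $n\ge3$, every axisymmetric metric $g$ on $S^n$ satisfies
\[
\ell(S^n,g)\le C\sqrt n\,\vol(S^n,g)^{1/n}.
\]
\end{coro}

Round spheres show that the order $\sqrt n$ is optimal.

\subsection{A sketch of proof}

We may assume that a circle acts on $M$ by isometries and that $M$ has volume one. Suppose that all closed geodesics are very long. By curve shortening, every compact family of short loops can then be deformed to constant loops. Likewise, if $\sigma$ is the element of order two of the circle, every compact family of short paths joining points to their images under $\sigma$ can be deformed into the fixed set of $\sigma$. We will construct a family for which this is topologically impossible.

The part of the orbit space where the orbits are long has small area. We show that it is also unbranched at large scale, since a branching would trap a short loop. A theorem of Liokumovich, Nabutovsky and Rotman \cite{LNR} then provides homotopies through short loops in the orbit space (Section \ref{sub:slender}).

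The main difficulty is that the lifts of these loops to $M$ do not close up. They end at a rotated copy of their starting point, and the orbit joining the two endpoints may be arbitrarily long. We turn this to our advantage in Section \ref{sub:shortcuts}. If the angle of rotation varies by $\tau$ along a family of short lifts, then all angles between $0$ and $\tau$ are realized by short paths depending continuously on the angle. We call such a family a \textbf{shortcut}. It plays the role of a short arc of an orbit.

Section \ref{sec:necessary} uses shortcuts in three ways. If the action has fixed points, we find a shortcut of half a turn at every point, and this deforms the identity of $M$ into a union of circles. If $M=S^2\times S^1$ and there are no fixed points, shortcuts close up a sweepout of a non-separating sphere. If $M=S^3$ and there are no fixed points, we find a short loop linking both components of a Hopf link of orbits. Contracting it produces a shortcut around one component, and then a sweepout of $S^3$ of non-zero degree.

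\begin{remark}
Paths are continuous and rectifiable, and families of paths are continuous in the uniform topology. We write $|\gamma|$ for the length of $\gamma$ and $\bar\gamma$ for the reversed path. We do not record reparametrizations fixing the endpoints, since they form a convex set. A family is \textbf{short} if its lengths are bounded by a universal constant. When short objects are built from short objects, the new bound depends only on the old ones.
\end{remark}

\section{Isometric circle actions on three-manifolds}

This section fixes the notation and collects the known results that we use.

\subsection{The orbit space}

Let $\T=\R/\Z$ act effectively and isometrically on a closed connected oriented three-manifold $M$. We write $\theta\cdot x$ for the action, $f$ for the norm of its generator, and $\sigma$ for the half-turn $x\mapsto\frac12\cdot x$. The orbit of a critical point $x$ of $f$ with $f(x)>0$ is a closed geodesic of length at most $f(x)$.

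Let $\pi\colon M\to\Sigma$ be the projection to the orbit space. It is $1$-Lipschitz for the quotient distance $d$. The space $\Sigma$ is a compact oriented surface. Its boundary is the image of the fixed set, which is a finite union of circles. Finitely many orbits have a non-trivial finite stabilizer. Their images are the \textbf{cone points}, and the \textbf{order} of a point of $\Sigma\setminus\partial\Sigma$ is the order of its stabilizer. Points of order one are \textbf{regular}. Over them, $\pi$ is a Riemannian submersion with fibers of length $f$. Hence
\begin{equation}\label{eq:vol}
\vol(M)=\int_\Sigma f\,\mathrm dA,\qquad \area(\pi^{-1}(\lambda))=\int_\lambda f\,\mathrm ds
\end{equation}
for every simple closed curve $\lambda$ of regular points.

Essential manifolds are dealt with by the next result.

\begin{thm}[\cite{Gromov}]\label{thm:gromov}
There is a constant $C$ such that $\ell(M)\le C\vol(M)^{1/3}$ for every closed essential Riemannian three-manifold $M$.
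\end{thm}

\begin{thm}[\cite{Raymond,Orlik}]\label{thm:class}
If $M$ is not essential, one of the following holds.
\begin{enumerate}
\item[(A)] The action has fixed points and $\Sigma$ has no cone point.
\item[(B)] The action has no fixed point, $M$ is $S^3$ or $S^2\times S^1$, and $\Sigma$ is a sphere with at most two cone points.
\end{enumerate}
In case (B), let $z_1\ne z_2$ be points of $\Sigma$ such that $\{z_1,z_2\}$ contains all cone points. Then $M$ is the union of two invariant solid tori with cores $Z_i=\pi^{-1}(z_i)$. If $M=S^3$, the cores form a Hopf link and the orders of $z_1$ and $z_2$ are coprime. If $M=S^2\times S^1$, the two solid tori have the same meridian and the orders are equal.
\end{thm}

This is read off from the classification as follows. When there are fixed points, each cone point contributes a lens space summand, which makes $M$ essential. When there are none, $M$ is a Seifert manifold with orientable base, so it is aspherical, spherical or $S^2\times S^1$.

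\subsection{Three tools}

For an isometry $\iota\in\{\mathrm{id},\sigma\}$, an \textbf{$\iota$-path} is a path $\gamma$ with $\gamma(1)=\iota(\gamma(0))$. Its projection to $\Sigma$ is a loop.

\begin{lemma}\label{lem:short}
Assume that $\ell(M)>2K$. Every family of $\iota$-paths of length at most $K$, parametrized by a compact space, can be deformed through such families to a family of constant paths at fixed points of $\iota$. Constant paths do not move during the deformation.
\end{lemma}

\begin{proof}
This is the usual curve shortening argument, in the form given by Grove \cite{Grove}. First replace the paths by broken geodesics of constant speed, without increasing their lengths. The energy satisfies the Palais--Smale condition on the space of $\iota$-paths of class $H^1$, and its low sublevel sets deformation retract onto the constant paths. A non-constant critical point is a geodesic $\gamma$ with $\dot\gamma(1)=\mathrm d\iota(\dot\gamma(0))$, so that $\gamma$ followed by $\iota\circ\gamma$ is a closed geodesic. There is therefore no such critical point of length at most $K$, and the negative gradient flow gives the deformation.
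\end{proof}

\begin{thm}[{\cite[Section 1]{LNR}}]\label{thm:LNR}
The boundary of a Riemannian disc $E$ can be contracted in $E$ through loops based at any given boundary point, of length at most
\[
2|\partial E|+686\sqrt{\area(E)}+2\operatorname{diam}(E).
\]
\end{thm}

The last tool is the coarea formula, applied to a smooth approximation of a distance function.

\begin{lemma}\label{lem:coarea}
Let $Y\subset\Sigma$ be closed and $r\ge0$. Assume that the band $\{r<d(Y,\cdot)<r+1\}$ consists of regular points, and that a continuous function $h\ge0$ has integral at most one on it. Then the band contains finitely many disjoint smooth simple closed curves, whose union separates $\{d(Y,\cdot)\le r\}$ from $\{d(Y,\cdot)\ge r+1\}$ and satisfies $\int h\,\mathrm ds\le2$.
\end{lemma}

\subsection{Examples}

The following examples show why the obvious candidates for a short closed geodesic fail.

\begin{enumerate}
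\item \textbf{Berger spheres.} Rescale the Hopf fibers of the round three-sphere by a factor $t$. The volume is proportional to $t$. For large $t$, all fibers are much longer than $\vol^{1/3}$. For small $t$, the diameter is much larger than $\vol^{1/3}$.
\item \textbf{Kaluza--Klein metrics.} Let $g_0$ be a metric and $\alpha$ a one-form on $S^2$, and give $S^2\times\T$ the metric $g_0+t^2(\mathrm d\theta+\alpha)^2$. By \cite{Croke88}, the metric $g_0$ has a closed geodesic $\gamma$ whose length is bounded in terms of the area. Its horizontal lift is a geodesic, but it never closes up if $\int_\gamma\alpha$ is irrational.
\end{enumerate}

\section{Twisted loops and shortcuts}

This section contains the two constructions on which the proof rests. No assumption on $\ell(M)$ is made here.

\subsection{Twisted loops}

A \textbf{twisted loop} at $x\in M$ is a pair $u=(\gamma,\theta)$, where $\theta\in\R$ and $\gamma$ is a path from $x$ to $\theta\cdot x$. We call $\theta=\theta(u)$ its \textbf{angle} and $|\gamma|$ its length. Ordinary loops are twisted loops of angle zero, and $\sigma$-paths are twisted loops of angle $\frac12$. Writing $*$ for concatenation, we define
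\[
(\gamma,\theta)(\gamma',\theta')=\big(\gamma*(\theta\cdot\gamma'),\ \theta+\theta'\big),\qquad
(\gamma,\theta)^{-1}=\big((-\theta)\cdot\bar\gamma,\ -\theta\big).
\]
The products $uu^{-1}$ and $u^{-1}u$ run forth and back along a path. They contract to the constant loop with angle zero and without increase of length.

We will use three further operations.
\begin{itemize}
\item \emph{Adjusting the angle.} Appending an arc of an orbit changes the angle by any given $\varepsilon$. This adds at most $1$ to the length if $|\varepsilon|\max f\le1$.
\item \emph{Moving the base point.} A path $\beta$ from $x'$ to $x$ turns $(\gamma,\theta)$ into the twisted loop $(\beta*\gamma*(\theta\cdot\bar\beta),\theta)$ at $x'$.
\item \emph{Closing up.} Appending to $\gamma$ the arc of orbit of angle $-\theta$ gives a loop $\hat u$, possibly very long. Along a continuous family of twisted loops in an invariant set, the homotopy class of $\hat u$ in that set is constant.
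\end{itemize}

\subsection{Shortcuts}\label{sub:shortcuts}

\begin{definition}
A \textbf{shortcut} of \textbf{range} $\tau>0$ at $x$ is a continuous family $(A_t)_{0\le t\le\tau}$ of twisted loops at $x$ such that $A_0$ is constant and $\theta(A_t)=t$. We set $A_{-t}=A_t^{-1}$.
\end{definition}

\begin{lemma}\label{lem:shortcut}
Let $(u_s)_{0\le s\le1}$ be a family of twisted loops at $x$ of length at most $K$, contained in an invariant set $U$. Assume that $\tau=\max\theta(u_s)-\min\theta(u_s)$ is positive. Then $U$ contains a shortcut of range $\tau$ at $x$, with lengths at most $4K+5$.
\end{lemma}

\begin{proof}
Write $\theta(s)=\theta(u_s)$. After restricting the family and possibly reversing it, $\theta$ is minimal at $0$ and maximal at $1$. After adjusting angles, $\theta$ is moreover piecewise linear with no constant piece, and the lengths are at most $K+1$.

We first make the angle non-decreasing. The set of $s$ with $\theta(s)<\max_{[0,s]}\theta$ is a finite union of intervals. Let $(s_1,s_2)$ be one of them, so that $\theta(s_1)=\theta(s_2)=a$ for some $a$. Let $b=\theta(s_*)$ be the minimum of $\theta$ on this interval. Since $b\ge\theta(0)$, there is a last time $s_0<s_1$ with $\theta(s_0)=b$. On each of the intervals $[s_0,s_1]$, $[s_1,s_*]$ and $[s_*,s_2]$, the function $\theta$ goes from one end of $[b,a]$ to the other without leaving $[b,a]$.

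The mountain climbing lemma \cite{Whittaker} states that two such piecewise linear functions can be traversed simultaneously, with backtracking allowed, so that their values agree at all times. Apply it to the two descents from $s_1$, towards $s_*$ and towards $s_0$. Then apply it to the ascents from $s_*$ to $s_2$ and from $s_0$ to $s_1$. This gives continuous functions $\varphi$ going from $s_1$ to $s_2$, and $\psi$ going from $s_1$ back to $s_1$, with $\theta\circ\varphi=\theta\circ\psi$. The family
\[
r\longmapsto u_{\varphi(r)}\,u_{\psi(r)}^{-1}\,u_{s_1}
\]
has constant angle $a$. After cancelling $u_{s_1}^{-1}u_{s_1}$ at both ends, it joins $u_{s_1}$ to $u_{s_2}$. We substitute it for $(u_s)_{s_1\le s\le s_2}$.

Doing this on each interval gives a family from $u_0$ to $u_1$ with non-decreasing angle and lengths at most $3K+3$. Multiply it by $u_0^{-1}$, and precede it by a deformation of the constant loop to $u_0u_0^{-1}$. Finally, adjust the angle by a small strictly increasing function of the parameter, vanishing at the start. The angle is now strictly increasing, and we use it as the parameter.
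\end{proof}

In particular, if $x$ has a short shortcut, then every point joined to $x$ by a short path has one of the same range: move the base point and apply the lemma.

\subsection{Slender annuli}\label{sub:slender}

\begin{definition}
A \textbf{slender annulus} is a set $S=O\setminus\{z\}$, where $O\subset\Sigma$ is an open disc and $z\in O$, with the following properties:
\begin{itemize}
\item $S$ consists of regular points and $\area(S)\le1$;
\item for every closed disc $E\subset S$ with piecewise smooth boundary, each point of $E$ lies within distance $105+|\partial E|$ of $\partial E$.
\end{itemize}
\end{definition}

The intrinsic diameter of such a disc $E$ is at most $210+3|\partial E|$. By Theorem \ref{thm:LNR}, if $\partial E$ is short then it contracts in $E$ through short based loops. We extend this to loops with self-intersections.

\begin{lemma}\label{lem:annulus}
A short null-homotopic loop $w$ in a slender annulus $S$ contracts in $S$ through short based loops.
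\end{lemma}

\begin{proof}
We may assume that $w$ is a geodesic polygon in general position. We may also move its base point along $w$.

Suppose first that the image of $w$ contains a simple closed curve that is non-contractible in $S$. Then the component $V$ of $O\setminus w$ containing $z$ is a relatively compact open disc. There is a simple closed curve $\lambda\subset V$ surrounding $z$ with $|\lambda|\le2$ and $d(\lambda,w)\le1$. Indeed, if $d(z,w)\le1$, take a small circle around $z$. Otherwise apply Lemma \ref{lem:coarea} with $Y=\Sigma\setminus V$, $r=0$ and $h=1$. Let $\eta$ be a shortest path from $w$ to $\lambda$, and base $w$ at the initial point $o$ of $\eta$. If the image of $w$ contains no such curve, let $o$ be any point of $w$.

Follow $w$ from $o$ and erase each simple loop as soon as it closes. This writes $w$ as a product of lassos $b_i=\beta_i*a_i*\bar\beta_i$. Here $a_i$ is a simple loop, $\beta_i$ is a simple arc in the image of $w$ from $o$ to $a_i$, meeting $a_i$ only at its end, and $\sum|a_i|=|w|$.

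If $a_i$ is contractible in $S$, then $b_i$ contracts through short based loops. Otherwise $a_i$ and $\lambda$ bound an annulus in $S$, which is crossed by the simple arc $\bar\eta*\beta_i$. Removing a thin neighborhood of this arc leaves a disc with short boundary. Hence $b_i$ is homotopic through short based loops to $(\eta*\lambda*\bar\eta)^{\pm1}$. It follows that $b_i$ is homotopic in the same way to $b_m^{\pm1}$, where $a_m$ is the shortest of the non-contractible $a_i$.

Now split off the lassos one at a time, and either contract each one or replace it by $b_m^{\pm1}$. Between two steps, the loop consists of $\beta_m*a_m^k*\bar\beta_m$ followed by the part of $w$ not yet erased. By the choice of $m$ we have $|k|\,|a_m|\le|w|$, so all these loops are short. At the end $k=0$, since $w$ is null-homotopic.
\end{proof}

\begin{prop}\label{prop:lift}
Let $S$ be a slender annulus and $N=\pi^{-1}(S)$.
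\begin{enumerate}
\item[(i)] Let $u$ be a short twisted loop at $x$ in $N$ whose projection is null-homotopic in $S$. Then $u$ is joined, through short twisted loops at $x$ in $N$, to a constant path with angle $n\in\Z$. If $\theta(u)\ne n$, then $N$ contains a short shortcut at $x$ of range $|\theta(u)-n|$.
\item[(ii)] A short loop which is null-homotopic in $N$ contracts in $N$ through short based loops.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write the path of $u$ as $\gamma(t)=\phi(t)\cdot\gamma_0(t)$, where $\gamma_0$ is horizontal and $\phi$ is real-valued with $\phi(0)=0$. Scaling $\phi$ down to zero does not increase the length and changes the angle continuously. Next, contract the projection by Lemma \ref{lem:annulus} and lift each loop horizontally from $x$. The lifts vary continuously, because line integrals are continuous under uniform convergence of paths of bounded length. We end at a constant path, whose angle is an integer since $x$ has trivial stabilizer. The last assertion follows from Lemma \ref{lem:shortcut}.

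(ii) Apply (i) to the loop, with angle zero, and call the resulting family $(u_s)$. The class of $\hat u_s$ in $\pi_1(N)\cong\Z^2$ is trivial, and the orbits have infinite order in this group. Hence $n=0$. If $\theta(u_s)$ vanishes identically we are done. Otherwise Lemma \ref{lem:shortcut} gives a short shortcut $A$ in $N$ of range at least $\max|\theta(u_s)|$. The products $u_sA_{-\theta(u_s)}$ have angle zero and form the required contraction.
\end{proof}

\section{Invariant metrics without short closed geodesics}\label{sec:necessary}

Throughout this section we assume that
\begin{equation}\tag{H}\label{H}
\ell(M)>L,
\end{equation}
where $L$ is a large universal constant. None of the length bounds obtained below depends on $L$, and only finitely many occur. We take $L$ larger than twice each of them, so that Lemma \ref{lem:short} applies to all our short families.

\subsection{Actions with fixed points}

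\begin{lemma}\label{lem:everywhere}
Assume \eqref{H}, that the action is of type (A), and that $\area(\{f>1\})\le1$ in $\Sigma$. Then every point of $M$ has a short shortcut of range $\frac12$.
\end{lemma}

\begin{proof}
Choose a regular value $a\in(1,2)$ of $f$ and let $F=\{f\le a\}\subset\Sigma$. Every component of $F$ meets $\partial\Sigma$. Otherwise the minimum of $f$ on that component would give a closed geodesic of length at most $2$. Over $F$, the arcs of orbits are short shortcuts. The conclusion therefore holds over all points within distance $20$ of $F$.

Let $y_0\in\Sigma$ with $d(y_0,F)>20$. By Lemma \ref{lem:coarea}, the point $y_0$ is separated from $F$ by simple closed curves of total length at most $2$, lying within distance $1$ of $F$. Let $c$ be one of them and let $\eta$ be a shortest path from $F$ to $c$. For $k\in\{1,2\}$, lift $\eta*c^k*\bar\eta$ horizontally and append an arc of orbit, so as to get a $\sigma$-path $\gamma_k$ with $|\gamma_k|\le8$. By Lemma \ref{lem:short}, the path $\gamma_k$ contracts to a fixed point through $\sigma$-paths of length at most $8$.

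Projecting the contraction of $\gamma_1$ shows that $c$ is null-homotopic in $\Sigma$. So $c$ bounds a disc, which is disjoint from $F$ because every component of $F$ meets $\partial\Sigma$. The complement of all these discs is connected and contains $F$. Hence $y_0$ lies in one of them, which we call $D$, and from now on $c=\partial D$. We have $\area(D)\le1$. Let $z$ be a point of $D$ farthest from $c$.

Since $H_2(\Sigma)=0$, a null-homotopic loop in $\Sigma$ has a well-defined winding number around each interior point that it misses. We orient $c$ as the boundary of $D$.

\medskip
\noindent\emph{Claim. Let $y\in D\setminus\{z\}$ with $d(y,c)>15$, and let $k\in\{1,2\}$. There is a $\sigma$-path of length at most $8$ whose projection lies in $B(y,15)\setminus\{z\}$ and winds $k$ times around $z$.}
\medskip

The projection of $\gamma_k$ winds $k$ times around both $y$ and $z$. The projected contraction must therefore meet $\{y,z\}$. Slightly before it first does, we find a loop $w$ which still winds $k$ times around both points and passes within distance $1$ of one of them. If that point is $y$, the claim holds. If it is $z$, then $w$ stays within distance $9$ of $z$, and so lies inside $D$. As $w$ winds around $y$, it meets a shortest path from $y$ to $c$ at some point $x$. Then
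\[
d(y,x)=d(y,c)-d(x,c)\le d(z,c)-\big(d(z,c)-9\big)=9.
\]
Thus $w\subset B(y,15)$, which proves the claim.

It follows that $S=\operatorname{int}D\setminus\{z\}$ is slender. Indeed, suppose that a disc $E\subset S$ contained a point $y$ with $d(y,\partial E)>15$. The claim would give a loop in $E$ winding around $z$, which is absurd.

Finally, $d(y_0,c)>19$, so we can apply the claim at a point $y\ne z$ within distance $1$ of $y_0$. We rotate the two $\sigma$-paths and move their base points along short paths over $S$. This gives short twisted loops $u_1,u_2$ at a common point over $y$. Both have angle $\frac12$, and their projections wind once and twice around $z$. The twisted loop $u_1^2u_2^{-1}$ has angle $\frac12$, and its projection is null-homotopic in $S$. By Proposition \ref{prop:lift}(i) there is a short shortcut of range $|\frac12-n|\ge\frac12$ over $y$, and hence over $y_0$.
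\end{proof}

\begin{prop}\label{prop:A}
If the action is of type (A) and $\area(\{f>1\})\le1$, then $\ell(M)\le L$.
\end{prop}

\begin{proof}
Assume \eqref{H}. We first check that every orbit has an invariant neighborhood on which short shortcuts $A_t(x)$ of range $\frac12$ can be chosen continuously in $x$. Near the fixed set we use arcs of orbits.

Let $x_0$ be a point which is not fixed, and let $A$ be a shortcut at $x_0$ given by Lemma \ref{lem:everywhere}. Rotating $A$ gives a shortcut at each point of the free orbit of $x_0$. For $x$ in a thin tube around this orbit, let $\beta_x\colon[0,1]\to M$ be the radial path from $x$ to the orbit. Fix $\varepsilon\in(0,\frac12)$ with $\varepsilon\max f\le1$. For $t\le\varepsilon$, let $A_t(x)$ follow $\beta_x$ up to time $t/\varepsilon$, then the orbit through the angle $t$, and then return along $t\cdot\beta_x$. For $t\ge\varepsilon$, let it follow all of $\beta_x$, the orbit through the angle $\varepsilon$, a rotated copy of $A_{t-\varepsilon}$, and finally $t\cdot\bar\beta_x$. This is the required local family.

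Since $\Sigma$ has dimension two, there is a finite invariant partition of unity $(\chi_i)_{1\le i\le m}$ subordinate to these neighborhoods, with at most three functions non-zero at each point. Let $A^i$ be the corresponding local families, and put
\[
u(x)=A^1_{\chi_1(x)/2}(x)\cdots A^m_{\chi_m(x)/2}(x),
\]
where the $i$-th factor is constant whenever $\chi_i(x)=0$. Then $u(x)$ is a short $\sigma$-path starting at $x$, and it depends continuously on $x\in M$.

Apply Lemma \ref{lem:short} to this family and follow the initial points of the paths. We get a homotopy from the identity of $M$ to a map into the fixed set of $\sigma$. This set is a union of circles, so the identity would have degree zero.
\end{proof}

\subsection{Actions without fixed points}

We now assume \eqref{H}, that the action is of type (B), that $\vol(M)=1$, and that $\Sigma$ does not have two cone points of order two. The minimum of $f$ gives a closed geodesic, so $f\ge1$. By \eqref{eq:vol}, $\area(\Sigma)\le1$.

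We choose two points $z_1,z_2\in\Sigma$ as follows. If there are two cone points, we take them. If there is one, we call it $z_1$ and let $z_2$ be a point farthest from it. If there is none, we take two points realizing the diameter. We write $p$ and $q$ for their orders, and set
\[
Z_i=\pi^{-1}(z_i),\qquad S=\Sigma\setminus\{z_1,z_2\},\qquad N=\pi^{-1}(S).
\]

Let $I$ be a shortest path from $z_1$ to $z_2$. For each integer $j$ with $1\le j\le|I|-2$, Lemma \ref{lem:coarea} with $h=f$ gives a simple closed curve $\lambda_j\subset\{j<d(z_1,\cdot)<j+1\}$ which separates $z_1$ from $z_2$ and satisfies $\int_{\lambda_j}f\,\mathrm ds\le2$. We add a very small circle $\lambda_0$ around $z_1$ at the start of this list, and a very small circle $\lambda_J$ around $z_2$ at its end. All these curves have length at most $2$. Consecutive curves are joined by a subarc of $I$ of length at most $3$ which meets them only at its endpoints. Let $G_j$ be the union of $\lambda_j$, $\lambda_{j+1}$ and this subarc. It has diameter at most $5$.

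The next argument is modelled on Croke's use of figure-eight curves \cite{Croke88}. We replace the figure-eight by a commutator, so that its horizontal lift is closed.

\begin{lemma}\label{lem:slender}
The annulus $S$ is slender.
\end{lemma}

\begin{proof}
Let $y$ be a point between $\lambda_j$ and $\lambda_{j+1}$, and suppose that $d(y,G_j)>100$. The complement of $G_j$ consists of three open discs, containing $z_1$, $z_2$ and $y$. If $z_2$ is regular, it is a point farthest from $z_1$, and so
\[
d(z_1,G_j)+d(y,G_j)\le d(z_1,y)\le d(z_1,z_2)\le d(z_1,G_j)+5+d(z_2,G_j).
\]
Hence $d(z_2,G_j)>95$. The same holds for $z_1$ if it is regular. Let $P$ consist of $y$ and of those $z_i$ that are regular. All points of $P$ are at distance more than $95$ from $G_j$.

Let $a$ and $b$ be the loops in $G_j$, based at the point where the subarc meets $\lambda_j$, that go once around $\lambda_j$ and $\lambda_{j+1}$. We orient them so that $ab$ surrounds $y$. The projection induces a homomorphism from $\pi_1(M\setminus\pi^{-1}(P))$ to the orbifold fundamental group of $\Sigma\setminus P$. The latter is the free product $\langle a\rangle*\langle b\rangle$. Here $a$ has order $p$ if $z_1$ is a cone point and infinite order otherwise, and similarly for $b$.

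The commutator $aba^{-1}b^{-1}$ has length at most $20$, and its horizontal lift is closed because $\T$ is abelian. By Lemma \ref{lem:short}, the lift contracts through loops of length at most $20$. If the contraction avoids $\pi^{-1}(P)$, the commutator is trivial in $\langle a\rangle*\langle b\rangle$. Otherwise, slightly before it first meets $\pi^{-1}(P)$, the loop lies over one of the three discs. In both cases the commutator is conjugate to a power of $a$, of $b$ or of $ab$.

However, $aba^{-1}b^{-1}$ is a cyclically reduced word with four syllables. It can only be conjugate to $(ab)^{\pm2}$, and this forces $a^2=b^2=1$, a case we have excluded. This contradiction shows that every point of $\Sigma$ is within distance $105$ of $I$.

Now let $E\subset S$ be a disc and $y\in E$, and choose $x\in I$ with $d(x,y)\le105$. If $x\notin E$, then $d(y,\partial E)\le105$. If $x\in E$, then $x$ lies on a subarc of $I$ with both ends on $\partial E$. Since $I$ is minimizing, this subarc has length at most $|\partial E|$.
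\end{proof}

\begin{lemma}\label{lem:chain}
There are loops $v_j\subset\pi^{-1}(\lambda_j)$, for $0\le j\le J$, which have length at most $2$ and represent primitive classes in $\pi_1(N)\cong\Z^2$. The loops $v_0$ and $v_J$ bound small discs normal to $Z_1$ and $Z_2$. Moreover, $v_j$ is joined to a rotated copy of $v_{j+1}$ by a path in $N$ of length at most $5$.
\end{lemma}

\begin{proof}
For $v_0$ and $v_J$ we take the boundaries of small normal discs. For $0<j<J$, the torus $\pi^{-1}(\lambda_j)$ has area at most $2$ by \eqref{eq:vol}. Let $v_j$ be its shortest non-contractible loop, which is simple and hence primitive. Loewner's inequality \cite{Pu} gives $|v_j|^2\le\frac2{\sqrt3}\cdot2<4$. The joining paths are horizontal lifts of paths in $G_j$.
\end{proof}

\begin{prop}\label{prop:product}
Under the assumptions of this subsection, $M$ is not $S^2\times S^1$.
\end{prop}

\begin{proof}
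Suppose that it is. The kernel of $\pi_1(N)\to\pi_1(M)$ is generated by the common meridian of $Z_1$ and $Z_2$. Each $v_j$ is primitive, and is contractible in $M$ by Lemma \ref{lem:short}. With suitable orientations, all the $v_j$ are therefore homotopic in $N$.

Let $\beta$ be a short path in $N$ from $v_j$ to a rotated copy $v'$ of $v_{j+1}$. Proposition \ref{prop:lift}(ii), applied to $v_j*\beta*\bar v'*\bar\beta$, shows that $v_j$ and $v_{j+1}$ are homotopic through short loops in $N$. Concatenate these homotopies, and contract $v_0$ and $v_J$ in their normal discs. We get a path of short loops which starts and ends at constant loops. The sphere that it sweeps out has intersection number $\pm1$ with $Z_1$. But this sphere is null-homotopic by Lemma \ref{lem:short}, a contradiction.
\end{proof}

It remains to treat the three-sphere. A short orbit $Z_1$ is ruled out by \eqref{H}, and the next lemma also rules out a shortcut going once around it.

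\begin{lemma}\label{lem:core}
Suppose that $M=S^3$. Then $U=M\setminus Z_2$ contains no short shortcut of range $1/p$ at a point of $Z_1$.
\end{lemma}

\begin{proof}
Put $T=1/p$, and let $A_t=(\alpha_t,t)$, $0\le t\le T$, be such a shortcut at $z\in Z_1$. Since $T\cdot z=z$, the path $a=\alpha_T$ is a loop. As $\hat A_T$ is null-homotopic in $U$, the loop $a$ is homotopic to $Z_1$ in $U$. Hence $\lk(a,Z_2)=\pm1$. Consider the two circles of loops
\[
\rot(a)\colon\theta\mapsto\theta\cdot a,\qquad \rep(a)\colon r\mapsto a(\,\cdot-r),\qquad \theta,r\in\R/\Z.
\]

\emph{Step 1: $\rot(a)$ is homologous to $p\rep(a)$ among short loops in $U$, up to sign.}

Put $a_j=(jT)\cdot a$ and $B_j(t)=((jT)\cdot\alpha_t,t)$. These are based at $z$ and depend only on $j$ modulo $p$. We join $a_j$ to $a_{j+1}$ by a path $\Gamma_j$ of twisted loops at $z$, in three stages:
\begin{align*}
&B_j(t)\,B_j(T)\,B_{j-1}(t)^{-1}, && t\text{ from $0$ to $T$},\\
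&\big(B_j(T-t)B_{j+1}(t)\big)\,B_j(T)\,\big(B_{j-1}(T-t)B_j(t)\big)^{-1}, && t\text{ from $0$ to $T$},\\
&B_{j+1}(T)\,B_j(t)\,B_j(t)^{-1}, && t\text{ from $T$ to $0$}.
\end{align*}
Each of these words has angle $T$, so its underlying path is a short loop at $z$ in $U$. Consecutive stages match letter by letter once the constant letters $B_i(0)$ are deleted, and so do $\Gamma_j$ and $\Gamma_{j+1}$.

The circle $\Gamma=\Gamma_0*\dots*\Gamma_{p-1}$ is null-homotopic among short loops in $U$. Indeed, for $s\in[0,1]$, replace each letter $B_i(t)^{\pm1}$ by $B_i(st)^{\pm1}$ and multiply the word on the right by $A_{(1-s)T}$. The angle is still $T$. For $s=1$ we get $\Gamma$, and for $s=0$ every word becomes $A_T$.

We now compute the class of $\Gamma_j$ in another way. In the first two stages the loop has the form $\beta*w*\bar\beta$. In the first stage, $w=t\cdot a_j$ rotates from $a_j$ to $a_{j+1}$, while the tail $\beta$ goes from the constant path to $a_j$. In the second, $w=a_{j+1}$, while $\beta$ goes from $a_j$ to $a_{j+1}$. Write $e=a_{j+1}$ and $\beta_r=e|_{[1-r,1]}$. By shrinking the tails to their endpoints, we see that these two stages are homotopic, with fixed ends, to the rotation from $a_j$ to $e$ followed by the path
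\[
r\longmapsto\beta_r*e*\bar\beta_r,\qquad 0\le r\le1.
\]
This path ends at $e*e*\bar e$, and the third stage contracts the factor $e*\bar e$. It does so through loops $\gamma*\bar\gamma$ with $\gamma(0)=z$. The space of paths $\gamma$ in $U$ which start at $z$ and satisfy a given length bound is contractible. We may therefore replace the third stage by the cancellation of $e*\bar e$ along itself.

Cancelling the final $\beta_r*\bar\beta_r$ in $\beta_r*e*\bar\beta_r$ leaves the loop $e(\,\cdot-r)$. Thus $\Gamma_j$ is homotopic to the rotation from $a_j$ to $a_{j+1}$, followed by $\rep(a_{j+1})$. All the circles $\rep(a_j)$ are homotopic by rotation. Summing over $j$ gives
\[
\rot(a)+p\rep(a)=\partial\mathcal C
\]
for a two-chain $\mathcal C$ of short loops in $U$.

\smallskip
\emph{Step 2: a sweepout of non-zero degree.}

By Lemma \ref{lem:short}, the loop $a$ contracts in $M$ through short loops $a^s$. These define a map $\Delta\colon D^2\to M$ with boundary $a$. Consider the two-chains of short loops
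\[
\mathcal A\colon(s,\theta)\mapsto\theta\cdot a^s,\qquad \mathcal B\colon(s,r)\mapsto a^s(\,\cdot-r),
\]
oriented so that their boundaries are $\rot(a)$ and $\rep(a)$ modulo constant loops. The boundary of $\mathcal A+p\mathcal B-\mathcal C$ is a one-cycle of constant loops. As $H_1(S^3)=0$, adding a chain of constant loops gives a two-cycle $\mathcal Z$ of short loops. Evaluating its loops gives a three-cycle in $M$. By Lemma \ref{lem:short}, the cycle $\mathcal Z$ can be deformed to constant loops, so this three-cycle has degree zero.

We compute the degree at a point $y\notin Z_2$ very close to $Z_2$, chosen outside the orbit of the final point of the contraction. The image of $\mathcal C$ is a compact subset of $U$, so it misses $y$. The chain $\mathcal B$ and the chain of constant loops contribute nothing, since their evaluations factor through two-dimensional complexes. The contribution of $\mathcal A$ is the degree at $y$ of the map $(\theta,\xi)\mapsto\theta\cdot\Delta(\xi)$. Up to sign, this is the intersection number of $\Delta$ with the orbit $\T\cdot y$, namely
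\[
\lk(a,\T\cdot y)=q\lk(a,Z_2)=\pm q\ne0.
\]
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:sphere}
Under the assumptions of this subsection, $M$ is not $S^3$.
\end{prop}

\begin{proof}
Suppose that it is. The linking numbers with $Z_1$ and $Z_2$ identify $\pi_1(N)$ with $\Z^2$. We first find a loop $w\subset N$ of length at most $14$ for which both linking numbers are non-zero. If one of the loops $v_j$ of Lemma \ref{lem:chain} has this property, we take it. Otherwise each $v_j$ has class $(\pm1,0)$ or $(0,\pm1)$. Since $v_0$ is of the first kind and $v_J$ of the second, two consecutive loops are of different kinds. Joining them by a path of length at most $5$ gives $w$.

Contract $w$ by Lemma \ref{lem:short}. The contraction must meet $Z_1\cup Z_2$. The two cores play symmetric roles in Lemma \ref{lem:core} and in what follows, so we may assume that it meets $Z_1$ first. Stopping slightly earlier, we get a short loop $w'\subset N$ with $l=\lk(w',Z_2)\ne0$. It passes through a small disc normal to $Z_1$ at some point $z$. Let $k$ be the winding number of its projection in $S$.

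Move the base point of $w'$ radially in this disc to a point $x\ne z$. The disc projects to $\Sigma$ as a $p$-fold branched cover. So the circle through $x$ centered at $z$ carries a path $\delta$, starting at $x$, whose projection is a loop with winding number $-k$. This path ends at $\theta_0\cdot x$ for some $\theta_0\in\frac1p\Z$, and $|\delta|\le1$ if $x$ is close enough to $z$.

The twisted loop $u=(w'*\delta,\theta_0)$ is short, and its projection is null-homotopic in $S$. By Proposition \ref{prop:lift}(i), it is joined in $N$ to a constant path with integer angle $n$. We compare the classes of the closed-up loops at both ends in $\pi_1(M\setminus Z_2)\cong\Z$, which is generated by $Z_1$. This gives
\[
\pm l-p\theta_0=-pn.
\]
Hence $|\theta_0-n|\ge1/p$, and $N$ contains a short shortcut of range $1/p$ at $x$. Moving the base point radially to $z$ and applying Lemma \ref{lem:shortcut}, we get a short shortcut of range $1/p$ at $z$ in $M\setminus Z_2$. This contradicts Lemma \ref{lem:core}.
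\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{coro:axi}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Killing fields lift to coverings, and closed geodesics project to closed geodesics. At the cost of doubling the volume, we may thus assume that $M$ is oriented. Its isometry group is a compact Lie group of positive dimension, so it contains a circle, which acts effectively. By Theorem \ref{thm:gromov}, we may assume that $M$ is not essential. The action is then of type (A) or (B).

If it is of type (B) with two cone points of order two, then $M=S^2\times S^1$ and a regular orbit represents twice a generator of $\pi_1(M)$. The action lifts to a free action on the double cover, and we replace $M$ by this cover.

Rescale the metric so that $\vol(M)=1$. In case (A), formula \eqref{eq:vol} gives $\area(\{f>1\})\le1$, and Proposition \ref{prop:A} gives $\ell(M)\le L$. In case (B), Propositions \ref{prop:product} and \ref{prop:sphere} show that \eqref{H} is impossible, so again $\ell(M)\le L$. The coverings multiplied the volume by at most $4$. The theorem therefore holds with $C$ the larger of $4^{1/3}L$ and $2^{1/3}$ times the constant of Theorem \ref{thm:gromov}.
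\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:axi}]
For $n=3$ this is a case of Theorem \ref{thm:main}. Let $n\ge4$. The principal stabilizer $SO(n-2)$ acts irreducibly and non-trivially on the tangent space of its orbit. On the principal part, $g$ is therefore a warped product $g_\Sigma+r^2g_{S^{n-2}}$ over the interior of the disc $\Sigma$. In particular $g$ is invariant under $O(n-1)$.

The sphere $M=S^n\cap(\R^2\times\R^2)$ is the fixed set of an element of $O(n-1)$, so it is totally geodesic. It carries an isometric circle action of type (A), with orbit space $(\Sigma,g_\Sigma)$ and $f=2\pi r$. Moreover
\[
\vol(S^n,g)=\kappa_n\int_\Sigma f^{n-2}\,\mathrm dA,\qquad \kappa_n=\frac{\vol(S^{n-2})}{(2\pi)^{n-2}},
\]
where $S^{n-2}$ is the unit sphere. Rescale $g$ so that its volume is $\kappa_n$. Then $\area(\{f>1\})\le1$, and Proposition \ref{prop:A} gives $\ell(S^n,g)\le\ell(M)\le L$. In general we obtain
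\[
\ell(S^n,g)\le L\,\kappa_n^{-1/n}\vol(S^n,g)^{1/n},
\]
and $\kappa_n^{-1/n}=O(\sqrt n)$ by Stirling's formula.
\end{proof}

\end{document}
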